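\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inn}[1]{\|#1\|_{\mathrm{int}}}

\begin{document}
\title{Macroscopic observables in several frames at once:\\ what a discrete history can record}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henson has argued that a sum over discrete histories violates Lorentz symmetry if no single history can carry macroscopic properties belonging to two widely separated frames. He left open which histories are of this kind, and at what boost they fail. This article treats both questions for scalar fields on discrete subsets of Minkowski space, in any dimension. If field values have a fixed pointwise accuracy $\epsilon$, then every history with at most $D$ elements per macroscopic cell fails at relative Lorentz factor $D^{C/\epsilon}$. So do Poisson sprinklings, and they show that this scale is optimal apart from the value of $C$. If accuracy is instead measured by the summed squared error, there is no such limit. An explicit set of finite density is constructed that records every superposition of macroscopic fields from $n$ frames, with error bounds independent of the boosts. Lattices, cut-and-project quasicrystals and sprinklings all lack this property.
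\end{abstract}

\section{Introduction}

Can a discrete structure serve equally well for observers in all states of motion? Henson \cite{Henson} posed this question in a form suited to the sum over histories. Macroscopic measurements do not disturb one another, and so their outcomes must all be properties of one and the same history. Suppose that a macroscopic property and its image under a large boost are never both decidable in one history. Then summing over histories cannot help: the theory either violates Lorentz symmetry or lacks macroscopic observables. The supposition is Condition 2 of \cite{Henson}. It was argued there that lattices satisfy it, that spin-foams probably do, and that causal sets do not. No proof of these statements was claimed, and no scale was given for the boost.

Later work has mostly concerned symmetry, or the distribution of elements seen in one frame at a time. A Poisson sprinkling admits no equivariant choice of a direction or of a finite valency graph \cite{BHS}; see \cite{Hoss,Kent,DS} for further results and criticism. Lattices and quasicrystals with discrete Lorentz symmetries have been studied as alternatives to sprinkling \cite{SA,BM,Myg}. Sampling theory was brought to the subject by Kempf \cite{Kempf} and developed in \cite{KCM,Pye}. There the band limit is the invariant region $|k^2|<\Omega^2$, whose infinite volume rules out stable sampling at finite density \cite{Landau}.

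The closest mathematical results are on universal sampling. There are sets, including certain quasicrystals, that stably sample every compact spectrum of small enough volume \cite{OU,MM}. But the stability constant depends on the spectrum, which here means that it depends on the boost. Bounds that are uniform over a finite family of function spaces are surveyed in \cite{DKT}; in the general results of this kind the number of samples grows with the size of the family. Henson's question calls for one bound and one density for a non-compact family of \textit{pairs} of frames. To the author's knowledge this has not been treated before.

The argument below has four stages.

1) The scalar field model of \cite{Henson} is made precise. This requires a choice of how the error in a history is measured. For any of the usual choices, lattices, cut-and-project sets and sprinklings fail to record two-frame fields uniformly (Proposition \ref{p:old}).

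2) When the error is measured pointwise, Henson's supposition follows from discreteness alone, at an explicit boost. This applies to sprinklings too (Theorem \ref{t:nogo}).

3) That boost is optimal, up to the constant in the exponent (Theorem \ref{t:sharp}).

4) When the error is measured in $\ell^p$, with $1<p<\infty$, there is a set of finite density for which the supposition fails at every boost (Theorem \ref{t:exists}).

The last stage is the hardest. It rests on an arithmetic lemma, whose proof is given in the appendix.

\section{Histories, fields and frames}

\subsection{Macroscopic fields}

Let $\M$ be Minkowski space of dimension $d\ge2$, with inner product $\ip{\cdot}{\cdot}$ of signature $(-+\cdots+)$. Wave vectors are also regarded as elements of $\M$, and $\hat f(k)=\int f(x)e^{-i\ip{k}{x}}dx$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

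A \textit{frame} is a future-pointing unit timelike vector $u$. It defines a Euclidean norm by $|x|_u^2=\ip{x}{x}+2\ip{x}{u}^2$, and $|\ip{x}{y}|\le|x|_u|y|_u$. Two frames have relative Lorentz factor $\gamma=-\ip{u}{v}=\cosh\zeta$. In light-cone coordinates $(\alpha,\beta,z)$ adapted to the boost,
\begin{equation}\label{e:norms}
|x|_u^2=\alpha^2+\beta^2+|z|^2,\qquad
|x|_v^2=e^{-2\zeta}\alpha^2+e^{2\zeta}\beta^2+|z|^2 ,
\end{equation}
where $\gamma\le e^\zeta\le2\gamma$.

Fix a cutoff $\Omega$ and put
\[
B_u=\{k:|k|_u\le\Omega\},\qquad R_u=\{x:|x|_u\le1/\Omega\}.
\]
A translate of $R_u$ is a \textit{cell} of the frame $u$. A bounded continuous field is \textit{macroscopic in the frame $u$} if its spectrum (the support of its Fourier transform) lies in $B_u$. The space of sums of $n$ fields, macroscopic in the frames $u_1,\dots,u_n$ respectively, is written $\cF(u_1,\dots,u_n)$. Such sums arise whenever observers in relative motion each excite the field.

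\subsection{Effective descriptions}

A history consists of a locally finite set $S\subset\M$ of elements, which may vary from one history to another, and a function $\phi$ on $S$. It \textit{records} the field $\Phi$ if $\phi=\Phi|_S$. As remarked in \cite{Henson}, such agreement can realistically be demanded only to some accuracy. We therefore call a field $\Phi'$, in the class under consideration, an \textit{admissible description} of the history if $\Phi'|_S-\phi$ lies within a given tolerance. \textit{Pointwise accuracy $\epsilon$} means the tolerance $\sup_S|\Phi'-\phi|\le\epsilon$, in units where macroscopic amplitudes are of order one. Alternatively the tolerance may be a bound in $\ell^p(S)$.

A history \textit{has} the property $X$ if it records some field in the class, and all its admissible descriptions satisfy $X$. If the descriptions disagree, $X$ is undecidable. Following \cite{Henson}, $\Gamma(X)$ is the set of histories that have $X$. Let $X_u$ be the property that the mean of the field over $R_u$ lies in a given interval of length $1/2$. Its boosted image is $X_v$. What Henson's argument uses is the following.

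\begin{condition}\label{c:H}
For the class $\cF(u,v)$, we have $\Gamma(X_u)\cap\Gamma(X_v)=\emptyset$.
\end{condition}

The opposite situation is described by a second condition, which concerns the set $S$ alone.

\begin{condition}\label{c:F}
There are constants $0<c_1\le c_2$ such that
\[
c_1\|\Phi\|_{L^p(\M)}\le\|\Phi|_S\|_{\ell^p(S)}\le c_2\|\Phi\|_{L^p(\M)}
\]
for all frames $u_1,\dots,u_n$ and all $\Phi\in\cF(u_1,\dots,u_n)\cap L^p$.
\end{condition}

A set satisfying Condition \ref{c:F} will be called \textit{$(n,p)$-faithful}. On a $(2,p)$-faithful set, two admissible descriptions in $\cF(u,v)\cap L^p$ are close in $L^p$. Their means over every cell are then close, whatever the boost, and so Condition \ref{c:H} fails for such fields once the tolerance is small.

\subsection{Some simple examples}

The familiar discretisations are not faithful. The proof for the first two is the classical argument for the near-periodicity of cut-and-project sets \cite{Meyer}. It applies however many Lorentz symmetries the set may have.

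\begin{proposition}\label{p:old}
Let $1\le p\le\infty$ and $\Omega>0$.

(a) If $S$ is a lattice of density $\rho$ and $\gamma\ge C\rho\,\Omega^{-d}$, some non-zero Schwartz field in $\cF(u,v)$ vanishes on $S$.

(b) If $S\subset\{x:(x,y)\in\cL_0\text{ for some }|y|\le1\}$, where $\cL_0$ is a translated lattice in $\M\times\R^s$, then $S$ is not $(2,p)$-faithful.

(c) A Poisson sprinkling is almost surely not $(1,p)$-faithful.
\end{proposition}

\begin{proof}
By (\ref{e:norms}), the symmetric convex body $(B_u+B_v)/2$ has volume at least $c\gamma\Omega^d$. In case (b), fix a small $\eta>0$. For large $\gamma$, Minkowski's theorem gives a non-zero vector $(k_1-k_2,k')$ of the reciprocal lattice with $k_1\in B_u/2$, $k_2\in B_v/2$ and $|k'|\le\eta$. That lattice is discrete, so $k_1\ne k_2$ if $\eta$ is small. On $S$, the function $e^{i\ip{k_1-k_2}{x}}$ is within $\eta$ of a constant phase $\omega$. Put
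\[
\Phi(x)=g(x)\big(e^{i\ip{k_1}{x}}-\omega e^{i\ip{k_2}{x}}\big),\qquad g(x)=g_0(x/\lambda),
\]
where $g_0\neq0$ is a Schwartz function with compact spectrum. For large $\lambda$ we have $\Phi\in\cF(u,v)$ and $\|\Phi\|_p\ge\|g\|_p/2$. On the other hand $\|\Phi|_S\|_p\le C'\eta\|g\|_p$, with $C'$ independent of $\eta$. This proves (b). For a lattice, take $s=0$. Minkowski's theorem then applies once $\gamma\ge C\rho\,\Omega^{-d}$, and $\Phi|_S=0$.

For (c), let $g\ne0$ be a Schwartz field that is macroscopic in one frame. With positive probability, a large ball is empty and the elements outside it contribute little to $\|g|_S\|_p$. By ergodicity, there are almost surely translates of $g$ for which this norm is arbitrarily small.
\end{proof}

\section{Pointwise accuracy}

\subsection{From discreteness to undecidability}

The failures just described come from periodicity, or from rare voids such as those discussed in \cite{DHS}. There is a further obstruction which needs neither. Throughout this section, lengths are scaled so that $\Omega=1$.

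\begin{theorem}\label{t:nogo}
Let $D\ge2$ and $0<\epsilon<1/4$, and let the frames $u,v$ have relative Lorentz factor $\gamma\ge D^{C/\epsilon}$. Suppose that every cell of $u$, and every cell of $v$, contains at most $D$ elements of $S$. Then there is a real Schwartz field $\Psi\in\cF(u,v)$ with $|\Psi|\le1$ such that
\[
\sup_S|\Psi|\le\epsilon,\qquad \frac1{|R_u|}\int_{R_u}\Psi\ \ge\ 1-2\epsilon .
\]
If instead $S$ is a Poisson sprinkling with a mean of $D$ elements per cell, the same conclusion holds with probability at least $1-\gamma^{-1/2}$.
\end{theorem}

\begin{proof}
Fix a radial Schwartz function $K\ge0$ on $\R^d$, with integral one and spectrum in the unit ball. Let $\mu=\int|x|K$ and $T=(1+2\mu)/\epsilon$. Write $K_w$ for this function in the frame $w$.

Take two copies of $\M$, with the metrics $|\cdot|_u$ and $|\cdot|_v$. Join the two copies of each element of $S$ by a bridge of length one. For $w=u,v$, let $\delta_w(x)$ be the path distance from the origin of the copy $u$ to the point $x$ of the copy $w$, and put
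\[
g_w=\max(0,1-\delta_w/T),\qquad \Psi=g_u*K_u-g_v*K_v .
\]
Then $\Psi\in\cF(u,v)$ and $|\Psi|\le1$. The function $g_w$ has Lipschitz constant $1/T$ for $|\cdot|_w$, so $|g_w*K_w-g_w|\le\mu/T$. The bridges give $|g_u-g_v|\le1/T$ on $S$. Hence $|\Psi|\le\epsilon$ on $S$. Since $g_u\ge1-1/T$ on $R_u$, we also have $\Psi\ge1-\epsilon-g_v$ there. It remains to show that the mean of $g_v$ over $R_u$ is at most $\epsilon$.

Consider sequences of distinct elements $x_1,\dots,x_k$, with $1\le k\le T$, such that
\[
\sum_{i=1}^k|x_i-x_{i-1}|_{w_i}\le T ,
\]
where $x_0=0$ and $w_1,w_2,\dots=u,v,u,\dots$. Let $S_T$ be the set of their last terms. Removing loops from a path shows that $g_v(x)>0$ only if $|x-y|_v<T$ for some $y\in S_T$.

The bound on cells gives $\sum_{y\in S}e^{-|x-y|_w}\le CD$ for every $x$ and for $w=u,v$. Therefore
\begin{equation}\label{e:count}
|S_T|\le e^T\sum_{k\le T}\ \sum_{x_1,\dots,x_k\ \mathrm{distinct}}\ \prod_{i=1}^k e^{-|x_i-x_{i-1}|_{w_i}}\le Te^T(CD)^T .
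\end{equation}
For a sprinkling of density $\rho$, the expectation of a sum over $k$ distinct elements is $\rho^k$ times the corresponding integral, so (\ref{e:count}) holds in expectation. In particular $S_T$ is finite, the $g_w$ have compact support, and $\Psi$ is a Schwartz function.

The ball $|x-y|_v<T$ lies in a slab of thickness $2T/\gamma$ in the frame $u$, by (\ref{e:norms}). It thus covers at most a fraction $CT/\gamma$ of $R_u$. The mean of $g_v$ over $R_u$ is then at most
\[
CT|S_T|/\gamma\le\epsilon D^{C_1/\epsilon}/\gamma ,
\]
where $C_1$ depends only on $d$. This is at most $\epsilon\gamma^{-1/2}$ when $\gamma\ge D^{2C_1/\epsilon}$. For a sprinkling the bound holds in expectation, and Markov's inequality completes the proof.
\end{proof}

If a history records $\Phi$, then both $\Phi$ and $\Phi+\Psi$ are admissible descriptions at pointwise accuracy $\epsilon$. Their means over $R_u$ differ by more than $1/2$, so they cannot both satisfy $X_u$. Thus \textit{Condition \ref{c:H} holds for $\gamma\ge D^{C/\epsilon}$ in any theory whose histories obey the bound on cells, however the elements are arranged}.

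\subsection{The scale is optimal}

Could the failure be forced at a much smaller boost? Sprinklings show that it cannot.

\begin{theorem}\label{t:sharp}
Let $u,v$ be any two frames, and let $S$ be a Poisson sprinkling with a mean of $D\ge C$ elements per cell. With probability at least $1-e^{-\sqrt D}$, every $\Phi\in\cF(u,v)$ with $|\Phi|\le1$ satisfies
\[
\sup_{R_u\cup R_v}|\Phi|\le C\Big(1+\frac{\log\gamma}{\log D}\Big)\Big(\sup_S|\Phi|+D^{-1/(4d)}\Big).
\]
\end{theorem}

\begin{proof}
Put $\eta=D^{-1/(4d)}$ and $N=\lceil e^\zeta\rceil$. We may assume $\log\gamma\le\eta^{-1}\log D$, since otherwise the right-hand side exceeds one.

Let $f_u$ be the result of applying to $\Phi$ a fixed smooth Fourier multiplier, equal to one near $B_u$ and supported in $2B_u$. Then $f_v=f_u-\Phi$ has spectrum in $B_v$, and $|f_u|,|f_v|\le C$. By Bernstein's inequality, each $f_w$ has Lipschitz constant at most $C$ for $|\cdot|_w$.

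Consider a translate of the box $0\le\alpha\le N\eta$, $0\le\beta\le\eta$, $z\in[0,\eta]^{d-2}$. Cut it into $N$ equal slices according to $\alpha$, and separately into $N$ equal slices according to $\beta$. By (\ref{e:norms}), $f_u$ varies by at most $C\eta$ on each $\alpha$-slice, and $f_v$ by at most $C\eta$ on each $\beta$-slice. Form a bipartite graph by joining an $\alpha$-slice to a $\beta$-slice when their intersection contains an element. Edges are independently absent with probability $e^{-\kappa/N}$, where $\kappa=cD^{3/4}$. For large $D$ our assumption gives $8\log N\le\sqrt\kappa$.

The probability that some $s$ vertices on a given side have at most $\min(s\sqrt\kappa,N/2)$ neighbours is at most
\[
N^{s}N^{s\sqrt\kappa}e^{-s\kappa/2}\le e^{-s\kappa/4}.
\]
So, except with probability $4e^{-\kappa/4}$, this happens for no $s\ge1$ on either side. In that case the walks of length $t$ from any vertex end on more than half of a side, whenever $t\ge1+2\log N/\log\kappa$. Any $\alpha$-slice is then joined to any $\beta$-slice by a path of length at most $\Delta=C(1+\log\gamma/\log D)$.

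For $x$ in the box, follow such a path between the two slices containing $x$. Each edge supplies an element, at which $|f_u-f_v|\le\sup_S|\Phi|$. Hence
\[
|\Phi(x)|=|f_u(x)-f_v(x)|\le\Delta\sup_S|\Phi|+C(\Delta+1)\eta .
\]
The cell $R_u$ is covered by $C\eta^{-d}$ boxes, and $R_v$ is treated by exchanging the frames. The total probability of failure is at most $C\eta^{-d}e^{-\kappa/4}\le e^{-\sqrt D}$.
\end{proof}

Suppose that $D^{-1/(4d)}\le\epsilon\le c$ and $\gamma\le D^{c/\epsilon}$. Applying the theorem to a difference of fields, we see that admissible descriptions of amplitude at most two agree to within $1/10$ on both cells. So in this range of $\epsilon$, and for fields of this amplitude, a sprinkling loses the pair $X_u,X_v$ at a Lorentz factor $\gamma_*$ with
\begin{equation}\label{e:scale}
c\,\epsilon^{-1}\log D\ \le\ \log\gamma_*\ \le\ C\,\epsilon^{-1}\log D .
\end{equation}

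\section{Summed error: one set for all frames}

The field $\Psi$ of Theorem \ref{t:nogo} escapes notice by spreading a small discrepancy over very many elements. If the discrepancies are added up, the obstruction can be removed altogether.

\begin{theorem}\label{t:exists}
Let $d\ge2$, $n\ge1$ and $0<\epsilon<1$. There are a set $S\subset\M$ of finite density $\rho$ and a cutoff $\Omega$, with $\rho\,\Omega^{-d}\le\exp(C(n/\epsilon)^6)$, such that
\begin{equation}\label{e:main}
(1-\epsilon)\int|\Phi|^2\ \le\ \frac1\rho\sum_{x\in S}|\Phi(x)|^2\ \le\ (1+\epsilon)\int|\Phi|^2
\end{equation}
for all frames $u_1,\dots,u_n$ and all square-integrable $\Phi$ with spectrum in $B_{u_1}\cup\dots\cup B_{u_n}$. Every cell of every frame contains at most $C\rho\,\Omega^{-d}$ elements. If $1<p<\infty$ and $\epsilon$ is small enough in terms of $d$, $n$ and $p$, then $S$ is $(n,p)$-faithful at the cutoff $\Omega/3$.
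\end{theorem}

The density can be given any desired value by a dilation. Together with Theorem \ref{t:nogo}, this gives a dichotomy. \textit{For $n\ge2$ and $1<p\le\infty$, an $(n,p)$-faithful set with a bounded number of elements per cell exists if and only if $p<\infty$.}

\subsection{The set}

The set is a finite union of dilated copies of one quasicrystal. The quasicrystal is of a standard arithmetic type, built from a quadratic form whose Galois conjugates are definite \cite{BHC,Meyer,BM}. Each copy fails on its own, by Proposition \ref{p:old}. The dilations will be chosen so that no field can be badly sampled by most of the copies.

Let $\theta=2\cos(2\pi/7)\approx1.247$. Its conjugates are $\theta'\approx-0.445$ and $\theta''\approx-1.802$. Put $\cO=\Z[\theta]$, and choose coordinates on $\M$ in which
\[
\ip{x}{y}=-\theta x^0y^0+x^1y^1+\dots+x^{d-1}y^{d-1}.
\]
Replacing $\theta$ by $\theta'$ or $\theta''$ gives two Euclidean inner products on $\R^d$. Let $E$ be the direct sum of these two Euclidean spaces. A vector $l$ of $L=\cO^d$ has conjugates $(l',l'')\in E$, and we write $\inn{l}=\max(|l'|,|l''|)$. For $l\ne0$, the product $\ip{l}{l}|l'|^2|l''|^2$ is the field norm of a non-zero algebraic integer. It follows that
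\begin{equation}\label{e:liou}
|l|_u\,\inn{l}^2\ge1\qquad\text{for all }l\in L\setminus\{0\}\text{ and all frames }u .
\end{equation}

The vectors $(l,l',l'')$ form a lattice in $\M\times E$. Let $\cL$ be its reciprocal lattice, whose inner products with these vectors lie in $2\pi\Z$. By trace duality, $\cL$ consists of vectors $2\pi(x,x',x'')$ with $x\in\mathbb Q(\theta)^d$, so it projects injectively to $\M$. Let $W\subset E$ be a ball whose volume $|W|$ is the covolume of $\cL$. Then
\[
S_0=\{x\in\M:(x,y)\in\cL\text{ for some }y\in W\}
\]
is a cut-and-project set of density one.

Define $\tau>1$ by $\tau+\tau^{-1}=3\theta$, so that $\tau\approx3.45$. Put
\begin{equation}\label{e:par}
A=\lceil(16n/\epsilon)^2\rceil,\qquad r=40A^2,\qquad m=Ar .
\end{equation}
For each $j=1,\dots,m$, take $\lceil\tau^{jd}\rceil$ translates of $\tau^jS_0$, and let $S$ be the union of all of them. Any translations that make the copies disjoint will do. The copies with index $j$ have total density $\rho_j\in[1,2]$, and $\rho=\sum_j\rho_j\in[m,2m]$. Finally, let
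\[
\Omega=6^{-7m}Y_0^{-2},
\]
where $Y_0=C/\epsilon\ge1$ is fixed in section \ref{s:fields}. These choices give the stated bound on $\rho\,\Omega^{-d}$.

\subsection{The aliasing graph}

Fix two frames $u,v$. The \textit{aliasing graph} is the bipartite graph whose two sides are copies of $B_u$ and $B_v$. It has an edge of colour $j\in\{1,\dots,m\}$ between $k\in B_u$ and $k'\in B_v$ whenever
\[
\tau^j(k+k')\in L_0:=\{l\in L:\ l\ne0,\ \inn{l}\le Y_0\}.
\]
Edges at one vertex have different colours. Otherwise the difference of their vectors $l$ would violate (\ref{e:liou}), since $8\cdot6^m\Omega Y_0^2<1$. So all degrees are at most $m$. The essential fact is that no subgraph has all its degrees anywhere near $m$.

To state this in a form that can be iterated, let $G$ be any bipartite graph, finite or infinite. Suppose that its edges have colours $j(e)$ taken from $m$ consecutive integers, and that each vertex meets at least $r+1$ edges, all of different colours. Put $t_e=\tau^{j(e)}$. Give each vertex $a$ a norm $\|\cdot\|_a$, equal to $|\cdot|_u$ on one side of $G$ and $|\cdot|_v$ on the other. A \textit{configuration} on $G$ is a choice of vectors $x_a\in\M$ such that
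\[
l_e:=t_e(x_a+x_b)\in L\qquad\text{for each edge }e=ab,
\]
and such that the two sizes
\[
X=\sup_{a\in e}\,t_e\|x_a\|_a,\qquad Y=\sup_e\,\inn{l_e}
\]
are finite. It is \textit{trivial} if every $l_e$ is zero.

\begin{lemma}\label{l:key}
Every configuration with $XY^2\le6^{-5m}$ is trivial.
\end{lemma}

The proof is in the appendix. Note that the hypothesis does not involve $\gamma$. We pass from this lemma to an operator bound by orienting the edges, a device familiar from spectral graph theory \cite{Hayes}.

\begin{lemma}\label{l:mix}
If $F_1,F_2\ge0$ are supported in $B_u$ and $B_v$ respectively, then
\[
\sum_{j=1}^m\sum_{l\in L_0}\int F_1(k)F_2(\tau^{-j}l-k)\,dk\le2\sqrt{rm}\,\|F_1\|_2\|F_2\|_2 .
\]
\end{lemma}

\begin{proof}
Suppose that the aliasing graph had a non-empty subgraph with all degrees greater than $r$. Its vertices would form a non-trivial configuration with $XY^2\le6^m\Omega Y_0^2=6^{-6m}$, contrary to Lemma \ref{l:key}.

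Now delete all vertices of degree at most $r$, and repeat this indefinitely. Degrees are finite, so the vertices that are never deleted would form a subgraph of the kind just excluded. Each vertex is therefore deleted at some finite stage. Direct each edge away from the end that is deleted first, and away from $B_u$ in the case of a tie. At most $r$ edges then leave any vertex. Only finitely many pairs $(j,l)$ occur, so the orientation is measurable.

By the Cauchy--Schwarz inequality, the edges directed away from $B_u$ contribute at most $(r\int F_1^2)^{1/2}(m\int F_2^2)^{1/2}$. The remaining edges obey the same bound with $r$ and $m$ exchanged.
\end{proof}

\subsection{From the graph to the fields}\label{s:fields}

\begin{proof}[Proof of Theorem \ref{t:exists}]
We first replace the window by band-limited functions. Let $K\ge0$ be a Schwartz function on $E$, with integral one and spectrum in the unit ball. For $Y_0\geq 1$ put
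\[
K_0(y)=Y_0^{2d}K(Y_0y),\qquad \psi(y)=\big(1+Y_0\,\mathrm{dist}(y,\partial W)\big)^{-3d-1}.
\]
Then $|1_W*K_0-1_W|\le C\psi$, $\ c\psi\le\psi*K_0\le C\psi$ and $\int\psi\le C/Y_0$. For a suitable constant $C'$, and $Y_0=C/\epsilon$, the functions $w_\pm=(1_W\pm C'\psi)*K_0$ therefore satisfy
\[
w_-\le1_W\le w_+,\qquad\int|w_\pm-1_W|\le\tfrac12\epsilon|W| .
\]
Their spectra lie in the ball of radius $Y_0$, and $|\hat w_\pm|\le2|W|$. They decay as $|y|^{-3d-1}$, which permits Poisson summation in $\M\times E$.

Let $\hat\Phi$ be smooth and supported in $\bigcup_iB_{u_i}$, and put $g=|\Phi|^2$. The sum of $g$ over the copy $\tau^jS_0+x_0$ lies between the two values of
\[
\sum_{(x,y)\in\cL}g(\tau^jx+x_0)\,w_\pm(y)
=\frac{\tau^{-jd}}{|W|}\sum_{l\in L}e^{i\tau^{-j}\ip{l}{x_0}}\,\hat g(\tau^{-j}l)\,\hat w_\pm(l',l'').
\]
Add up the copies, separate the term $l=0$, and use $\rho_j/\rho\le2/m$. This gives
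\begin{equation}\label{e:err}
\Big|\frac1\rho\sum_Sg-\int g\Big|\le\frac\epsilon2\int g+\frac4m\sum_{j=1}^m\sum_{l\in L_0}|\hat g(\tau^{-j}l)| .
\end{equation}
Now $|\hat g(\xi)|\le(2\pi)^{-d}\int|\hat\Phi(k)||\hat\Phi(k-\xi)|\,dk$. Write $|\hat\Phi|=\sum_iF_i$, where the $F_i\geq0$ live on disjoint subsets of the $B_{u_i}$. Apply Lemma \ref{l:mix} to $F_i(k)$ and $F_{i'}(-k)$, for each ordered pair $i,i'$. Since $(\sum_i\|F_i\|_2)^2\le n(2\pi)^d\int g$, the last term of (\ref{e:err}) is at most
\[
\frac4m\cdot2n\sqrt{rm}\int g=\frac{8n}{\sqrt A}\int g\le\frac\epsilon2\int g .
\]
This proves (\ref{e:main}) for a dense class of fields. For a fixed bounded spectrum, convergence in $L^2$ implies pointwise convergence. The upper bound thus extends to all square-integrable fields by Fatou's lemma, and the lower bound then extends by continuity. The bound on cells follows by applying (\ref{e:main}) to a single-frame bump function.

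It remains to treat $L^p$. Give each element the measure $1/\rho$. Fix a smooth function $0\le\chi\le1$, equal to one on $[0,1/2]$ and zero on $[1,\infty)$. Let $\chi_i$ be the Fourier multiplier $\chi(|k|_{u_i}/\Omega)$, and put
\[
\Pi=1-\prod_i(1-\chi_i)=\sum_i\chi_i\prod_{i'<i}(1-\chi_{i'}).
\]
The convolution kernel $\kappa$ of $\Pi$ is a sum of $n$ single-frame kernels, each convolved with a measure of mass at most $C^n$. By the bound on cells, both $\int|\kappa|$ and $\sup_y\rho^{-1}\sum_{x\in S}|\kappa(x-y)|$ are at most a constant $C_2$ depending only on $d$ and $n$. The operator $Jf=(\Pi f)|_S$ and its adjoint $J^*$ therefore have norm at most $C_2$ for every $p$.

The self-adjoint operator $J^*J-\Pi^2$ has norm at most $2C_2^2$ on $L^1$ and $L^\infty$. By (\ref{e:main}), it has norm at most $\epsilon$ on $L^2$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $1/2$ when $\epsilon$ is small. At the cutoff $\Omega/3$, every $\Phi\in\cF(u_1,\dots,u_n)\cap L^p$ satisfies $\Pi\Phi=\Phi$. Hence
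\[
\|\Phi\|_p\le2\|J^*J\Phi\|_p\le2C_2\|\Phi|_S\|_p\le2C_2^2\|\Phi\|_p .\qedhere
\]
\end{proof}

\section{Consequences for discrete theories}

In \cite{Henson}, the division between acceptable and unacceptable histories was tied to the presence of a preferred frame. Within the scalar model, these two matters turn out to be independent.

A sprinkling has no preferred frame in the sense of \cite{BHS}. Nevertheless, at fixed pointwise accuracy it loses macroscopic properties at the scale (\ref{e:scale}). This happens with high probability in a region chosen in advance, so it cannot be dismissed as the effect of a distant void. Henson's alternative then applies to causal sets as well: either the two frames are treated differently, or their macroscopic properties are not jointly observable. The scale depends only on the relative boost, so the second possibility need not single out any frame.

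Conversely, the histories of Theorem \ref{t:exists} can be presented as labelled graphs of bounded valency. Choose a frame, join elements that lie within a fixed large distance in that frame, and label each edge by its Minkowski interval. The bound on cells limits the valency. Cut-and-project sets meet every ball of some fixed radius, so large overlapping patches share affinely spanning subsets. The labels therefore determine $S$ up to isometry. This graph has a preferred frame, yet it records macroscopic fields from $n$ arbitrary frames.

One does not even need to be told which frames are in use. Apply Theorem \ref{t:exists}, with $2n$ in place of $n$, to the difference of two square-integrable $n$-frame fields. If their values on $S$ are close in $\ell^2$, the fields are close in $L^2$, even when they were built from different frames. So when the summed error is the relevant one, finite valency and finite density do not imply Condition \ref{c:H}. An argument against spin-foams would need some further input, such as locality of the dynamics on the graph.

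\subsection{Further discussion}

The results are kinematical. They concern a scalar field on flat space, represented by its values at embedded elements, and no field equation is imposed. In particular the field $\Psi$ of Theorem \ref{t:nogo} is off shell. No amplitudes have been assigned to the histories, and no specific spin-foam model has been analysed. Which measure of error is the physical one must be decided by the dynamics.

The scales are also very large. For cells of size $\lambda$ and a discreteness length $\ell$, the number $D$ is of order $(\lambda/\ell)^d$, so (\ref{e:scale}) is far beyond experiment. The ratio $\rho\,\Omega^{-d}$ in Theorem \ref{t:exists} is independent of the boosts, but the value obtained is much larger than any realistic one. Some growth with $n$ is unavoidable. Widely separated frames have nearly disjoint sets $B_u$, so Landau's density bound \cite{Landau} requires $\rho\,\Omega^{-d}\ge cn$. Whether a polynomial in $n/\epsilon$ suffices is left open, as is the case $p=1$.

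\section{Conclusion}

The argument of \cite{Henson} rested on a hypothesis about individual histories, and came without a scale. For scalar fields recorded to a fixed pointwise accuracy, that hypothesis has now been derived from discreteness, and the scale has been found up to a constant in the exponent. For errors measured in $\ell^p$ with $1<p<\infty$, no such derivation is possible, because one explicit set of finite density serves all choices of $n$ frames. A discrete theory must therefore specify how its histories approximate continuum fields before this line of reasoning can be applied to it.

\appendix

\section{Appendix: Small configurations are trivial}

Here Lemma \ref{l:key} is proved. From a configuration $x$ we build two more, $\sP x$ and $\sQ x$. The operation $\sQ\sP$ will be shown to reduce $XY^2$ while preserving non-triviality, which eventually contradicts (\ref{e:liou}). Obtaining expansion from arithmetic on the Fourier side goes back to Margulis \cite{Margulis}, and the passage to derived configurations is analogous to the reflection functors of \cite{BGP}. No result of those papers is used.

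\subsection{Arithmetic preliminaries}

The field $F=\mathbb Q(\tau)$ is a quadratic extension of $\mathbb Q(\theta)$. Its automorphism $\tau\mapsto\tau^{-1}$ is denoted by a bar. The ring $\cR=\cO\oplus\cO\tau$ contains $\tau^{-1}$, and its elements fixed by the bar are those of $\cO$. Besides the identity and the bar, $F$ has four embeddings, which we call \textit{internal}.

\begin{itemize}
\item Two are complex and lie over $\theta'$, because $|3\theta'|<2$. They send $\tau$ to the unit circle, and turn the bar into complex conjugation.
\item Two are real and lie over $\theta''$. They send $\tau$ to $(-5.21\ldots)^{\pm1}$.
\end{itemize}

For $z\in F^d$, let $\inn{z}$ be the largest Hermitian length of its four internal images, measured with the corresponding conjugate inner products. This extends the earlier definition, and $\inn{\bar z}=\inn{z}$.

Put $[k]=(\tau^k-\tau^{-k})/(\tau-\tau^{-1})$. These numbers lie in $\cO$, since $[k+1]=3\theta[k]-[k-1]$. Their conjugates have modulus at most $6^{|k|}$. Direct expansion gives
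\begin{equation}\label{e:three}
[j-k]\tau^{\pm i}+[k-i]\tau^{\pm j}+[i-j]\tau^{\pm k}=0 .
\end{equation}
Let
\[
h=(\tau-\tau^{-1})[1][2]\cdots[A],\qquad H=6^{A^2}.
\]
Then $\bar h=-h$, and $h/(\tau^k-\tau^{-k})\in\cO$ for $1\le k\le A$. All conjugates of $h$ and of these quotients have modulus at most $H$.

We also need an elementary estimate, valid for any norm. If $\sigma$ is real, $|\sigma|\ge2$, and $i<j$ are integers, then
\begin{equation}\label{e:two}
\max\big(\|\sigma^jp\|,\|\sigma^{-i}q\|\big)\le2\max_{k=i,j}\|\sigma^kp+\sigma^{-k}q\| .
\end{equation}
Indeed, write $p_1=\sigma^jp$, $q_1=\sigma^{-i}q$ and $\nu=\sigma^{i-j}$. The vectors on the right are $p_1+\nu q_1$ and $\nu p_1+q_1$, with $|\nu|\le1/2$, and the triangle inequality gives the result.

Call a configuration \textit{small} if $XY^2\le6^{-4m}$. Let $j_-(a)$ and $j_+(a)$ be the least and greatest colours at the vertex $a$. Then $j_+(a)-j_-(a)\ge r$. Since $m=Ar$, some two colours at $a$ differ by at most $A$.

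\subsection{The structure at one vertex}

Let $x$ be small. Take three edges at $a$, with colours $i,j,k$ and vectors $l_i,l_j,l_k$, and form
\[
l=[j-k]\,l_i+[k-i]\,l_j+[i-j]\,l_k\in L .
\]
The terms in $x_a$ cancel by (\ref{e:three}). So $l$ has length at most $3\cdot6^mX$ in the norm of the neighbours of $a$, while $\inn{l}\le3\cdot6^mY$. As $27\cdot6^{3m}XY^2<1$, inequality (\ref{e:liou}) forces $l=0$.

Choose $i,j$ with $0<j-i\le A$, and define
\begin{equation}\label{e:q}
q_a=\frac{\tau^jl_i-\tau^il_j}{\tau^{j-i}-\tau^{i-j}}\in F^d,\qquad p_a=\bar q_a-x_a .
\end{equation}
Then $hq_a\in\cR^d$. The equation
\begin{equation}\label{e:l}
l_e=t_e\bar q_a+t_e^{-1}q_a
\end{equation}
holds for the two chosen edges by substitution. It holds for every other edge at $a$ because $l=0$, by (\ref{e:three}). Consequently
\begin{equation}\label{e:x}
t_ex_b=t_ep_a+t_e^{-1}q_a\qquad\text{for every edge }e=ab .
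\end{equation}
Applying (\ref{e:two}) to the extreme colours at $a$ gives
\begin{equation}\label{e:ends}
\|t_ep_a\|_b\le2X\tau^{j(e)-j_+(a)},\qquad
\|t_e^{-1}q_a\|_b\le2X\tau^{j_-(a)-j(e)} .
\end{equation}
In particular both quantities are at most $2X$. We also have
\begin{equation}\label{e:int}
\inn{ht_e^{-1}q_a}=\inn{ht_e\bar q_a}\le2HY .
\end{equation}
At the complex embeddings this follows directly from (\ref{e:q}). At the real internal embedding with $|\tau|>2$, it follows for both vectors by applying (\ref{e:two}) to the image of (\ref{e:l}). The other real internal embedding is obtained by composing with the bar.

\subsection{Two derived configurations}

Let $\sP x$ assign $hp_a$ to the vertex $a$, with the colours unchanged. Let $\sQ x$ assign $hq_a$ on one side of $G$ and $-hq_a$ on the other, with all colours negated. In both cases, exchange the norms of the two sides. For an edge $e=ab$, with $t=t_e$, the new edge vectors are
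\begin{equation}\label{e:new}
ht(p_a+p_b)=h(t\bar q_a-t^{-1}q_b)\qquad\text{and}\qquad\pm ht^{-1}(q_a-q_b) .
\end{equation}
Both lie in $\cR^d$. Both are fixed by the bar, because $\bar h=-h$ and, by (\ref{e:l}),
\[
t\bar q_a+t^{-1}q_a=t\bar q_b+t^{-1}q_b .
\]
So both lie in $L$. By (\ref{e:ends}) and (\ref{e:int}), $\sP x$ and $\sQ x$ are configurations with sizes at most $2HX$ and $4HY$.

\begin{lemma}\label{l:inj}
If $x$ is small, and either $\sP x$ or $\sQ x$ is trivial, then $x$ is trivial.
\end{lemma}

\begin{proof}
Take an edge $e=ab$, and put $t=t_e$ and $z=ht^{-1}q_a\in\cR^d$. Then $\|z\|_b\le2HX$ and $\inn{z}\le2HY$. By (\ref{e:l}) it is enough to show that $z=0$.

Suppose that $\sQ x$ is trivial. Then $q_a=q_b$, so (\ref{e:ends}) at $b$ gives $\|z\|_a\le2HX$ as well. Now $\bar z=-h(tp_a+tx_a)$. Estimating the first term with $\|\cdot\|_b$ and the second with $\|\cdot\|_a$, we get $|\ip{z}{\bar z}|\le6H^2X^2$. The number $\ip{z}{\bar z}$ lies in $\cO$, and its other two conjugates have modulus at most $4H^2Y^2$. Its field norm has modulus at most $96H^6(XY^2)^2<1$, so the number is zero. But its conjugate over $\theta'$ is the squared Hermitian length of a complex image of $z$. Hence $z=0$.

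Suppose that $\sP x$ is trivial. Then $t\bar q_a=t^{-1}q_b$ by (\ref{e:new}), so $\|\bar z\|_a\le2HX$. The algebraic integer $\ip{z}{z}$ and its conjugate $\ip{\bar z}{\bar z}$ both have modulus at most $4H^2X^2$. Its four internal conjugates have modulus at most $4H^2Y^2$. Its field norm has modulus at most $(4H^2)^6(XY^2)^4<1$, so $\ip{z}{z}=0$. At a real internal embedding this number is a squared Euclidean length, and again $z=0$.
\end{proof}

This lemma is the reason for using a cubic field. One case needs a complex internal embedding, and the other needs a real one.

\subsection{Contraction}

\begin{lemma}\label{l:contr}
If $XY^2\le6^{-5m}$, then $\sP x$ is small, and the sizes of $\sQ\sP x$ satisfy $\tilde X\tilde Y^2\le XY^2/2$.
\end{lemma}

\begin{proof}
Passing to $\sP x$ multiplies $XY^2$ by at most $32H^3\le6^m$. So $\sP x$ is small, $\sQ\sP x$ is defined, and $\tilde Y\le16H^2Y$.

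Write $h\tilde p_a$ and $h\tilde q_a$ for the vectors (\ref{e:q}) formed from $\sP x$, so that $\sQ\sP x$ assigns $\pm h^2\tilde q_a$ to $a$. Equation (\ref{e:x}) for $\sP x$ states that, for all edges $e=ab$ at $a$,
\begin{equation}\label{e:pp}
t_ep_b=t_e\tilde p_a+t_e^{-1}\tilde q_a .
\end{equation}
Equation (\ref{e:x}) for $x$, at the vertex $b$, reads $t_ex_a=t_ep_b+t_e^{-1}q_b$. Subtracting,
\begin{equation}\label{e:qq}
t_e^{-1}q_b=t_e(x_a-\tilde p_a)-t_e^{-1}\tilde q_a .
\end{equation}
By (\ref{e:ends}), the left-hand sides of (\ref{e:pp}) and (\ref{e:qq}) have length at most $2X$ in $\|\cdot\|_a$. Estimate (\ref{e:two}) then gives
\[
\tau^{j_+(a)}\|\tilde p_a\|_a\le4X,\qquad\tau^{j_+(a)}\|x_a-\tilde p_a\|_a\le4X .
\]

Now let $e=ab$ be the edge of least colour at $a$. For this edge, the first term on the right of each of (\ref{e:pp}) and (\ref{e:qq}) has length at most $4X\tau^{-r}$. At the other end $b$, the colour of $e$ differs by at least $r/2$ from one of $j_\pm(b)$. So by (\ref{e:ends}) at $b$, one of the two left-hand sides has length at most $2X\tau^{-r/2}$. The corresponding equation gives
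\[
\tau^{-j_-(a)}\|\tilde q_a\|_a\le6X\tau^{-r/2}.
\]
The colours of $\sQ\sP x$ are negated, so $\tau^{-j_-(a)}$ is its largest multiplier at $a$. Thus $\tilde X\le6H^2\tau^{-r/2}X$, and
\[
\tilde X\tilde Y^2\le1536\,H^6\tau^{-r/2}\,XY^2 .
\]
Finally $H^6\le3^{10A^2}$ and $\tau^{-r/2}\le3^{-20A^2}$, so the factor is at most $1536\cdot3^{-10}<1/2$.
\end{proof}

\subsection{End of the proof}

Suppose that $x$ is non-trivial and $XY^2\le6^{-5m}$. By Lemma \ref{l:contr}, all the configurations $(\sQ\sP)^kx$ are defined, and their values of $XY^2$ tend to zero. By Lemma \ref{l:inj}, they are all non-trivial.

But in any configuration, (\ref{e:norms}) gives $|l_e|_u\le(1+2\gamma)X$. If some $l_e$ is non-zero, (\ref{e:liou}) then implies $XY^2\ge1/(1+2\gamma)$. This is a contradiction for large $k$, and Lemma \ref{l:key} is proved. The boost has entered only here, and it affects only the number of iterations needed.

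\begin{thebibliography}{99}
\bibitem{Henson} J. Henson, \textit{Macroscopic observables and Lorentz violation in discrete quantum gravity}, gr-qc/0604040.
\bibitem{BHS} L. Bombelli, J. Henson and R. D. Sorkin, \textit{Discreteness without symmetry breaking: a theorem}, Mod. Phys. Lett. A \textbf{24}, 2579 (2009), gr-qc/0605006.
\bibitem{Hoss} S. Hossenfelder, \textit{A no-go theorem for Poincar\'e-invariant networks}, arXiv:1504.06070.
\bibitem{Kent} A. Kent, \textit{Are there testable discrete Poincar\'e invariant physical theories?}, arXiv:1803.11484.
\bibitem{DS} F. Dowker and R. D. Sorkin, \textit{Symmetry-breaking and zero-one laws}, Class. Quantum Grav. \textbf{37}, 155007 (2020).
\bibitem{SA} M. Saravani and S. Aslanbeigi, \textit{On the causal set-continuum correspondence}, arXiv:1403.6429.
\bibitem{BM} L. Boyle and S. Mygdalas, \textit{Spacetime quasicrystals}, arXiv:2601.07769.
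\bibitem{Myg} S. Mygdalas, \textit{Spacetime quasicrystals and computational complexity theory in the road towards quantum gravity}, arXiv:2610.09855.
\bibitem{Kempf} A. Kempf, \textit{A covariant information-density cutoff in curved space-time}, gr-qc/0310035.
\bibitem{KCM} A. Kempf, A. Chatwin-Davies and R. T. W. Martin, \textit{A fully covariant information-theoretic ultraviolet cutoff for scalar fields in expanding FRW spacetimes}, arXiv:1210.0750.
\bibitem{Pye} J. Pye, \textit{Lorentz-covariant sampling theory for fields}, arXiv:2202.03589.
\bibitem{Landau} H. J. Landau, \textit{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117}, 37 (1967).
\bibitem{OU} A. Olevskii and A. Ulanovskii, \textit{Universal sampling and interpolation of band-limited signals}, Geom. Funct. Anal. \textbf{18}, 1029 (2008).
\bibitem{MM} B. Matei and Y. Meyer, \textit{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55}, 947 (2010).
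\bibitem{DKT} F. Dai, E. Kosov and V. Temlyakov, \textit{A survey of sampling discretization of integral and uniform norms}, arXiv:2603.02459.
\bibitem{Meyer} Y. Meyer, \textit{Algebraic Numbers and Harmonic Analysis} (North-Holland, 1972).
\bibitem{DHS} F. Dowker, J. Henson and R. D. Sorkin, \textit{Quantum gravity phenomenology, Lorentz invariance and discreteness}, Mod. Phys. Lett. A \textbf{19}, 1829 (2004).
\bibitem{BHC} A. Borel and Harish-Chandra, \textit{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75}, 485 (1962).
\bibitem{Hayes} T. P. Hayes, \textit{A simple condition implying rapid mixing of single-site dynamics on spin systems}, Proc. 47th IEEE FOCS, 39 (2006).
\bibitem{Margulis} G. A. Margulis, \textit{Explicit constructions of concentrators}, Problemy Peredachi Informatsii \textbf{9}(4), 71 (1973).
\bibitem{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, \textit{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28}(2), 17 (1973).
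\end{thebibliography}
\end{document}
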